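\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,sectsty,hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\sectionfont{\center\sc\normalsize}
\subsectionfont{\bf\normalsize}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
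\def\cE{\mathcal{E}}
\def\fg{\mathfrak{g}}
\def\<{\langle}
\def\>{\rangle}
\def\hat{\widehat}

\begin{document}

\begin{center}\large\sc
The Plancherel decomposition of exceptional Weil representations via leading exponents
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the Plancherel decomposition of the Weil representation of $\Sp_{56}$ restricted to the $p$-adic group $E_7$, and of its analogues for $\SL_6$, $\Spin_{11}$ and $\Spin_{12}$. Each is multiplicity free and is indexed by the tempered $L$-packets of $\SL_2$, with the Arthur parameters that relative Langlands duality predicts. The main tool is a theorem on Weil representations of an arbitrary split reductive group: the least tempered part of the spectrum is obtained from the Weil representation of a canonical Levi subgroup by taking Langlands quotients, with no change in measure class or multiplicities.
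\end{abstract}

\tableofcontents

\section{Introduction}

A symplectic representation $V$ of a reductive $p$-adic group $G$ gives a unitary representation $\hat\omega$ of $G$ by pulling back the Weil representation, provided the metaplectic cover splits over $G$. For a classical dual pair, the spectrum of $\hat\omega$ is described by the theta correspondence. Relative Langlands duality places dual pairs in a larger family, which also contains the $56$-dimensional representation of $E_7$ and certain spin representations, and predicts the spectrum for every member. In this paper we prove the prediction for four of these exceptional representations. Along the way we prove a theorem about the spectrum of $\hat\omega$ that holds for every $V$.

\subsection{An overview of the results}

Let $F$ be a finite extension of $\Q_p$, with $p$ arbitrary. Consider the following split simply connected groups and their symplectic representations:
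\begin{equation}\label{eq:four}
(\SL_6,\textstyle\bigwedge^3F^6),\qquad (\Spin_{11},F^{32}),\qquad (\Spin_{12},F^{32}),\qquad (E_7,F^{56}).
\end{equation}
In each case the dual group receives a homomorphism
\[ \iota : \PGL_2(\C)\times\SL_2(\C)\to\hat G. \]
In the first three cases $\iota$ comes from the tensor product of $\C^2$ with the irreducible representation of dimension $3$, $5$, $6$, respectively. In the last case it comes from the subgroup $\PGL_2\times F_4$ and the principal $\SL_2$ of $F_4$. Let $\Phi$ be the set of tempered $L$-parameters of $\SL_2(F)$, equipped with the class of the Plancherel measure.

\begin{thm}[Informal version of Theorem \ref{thm:main}]\label{thm:intro1}
For the four pairs \eqref{eq:four} we have
\[ \hat\omega\cong\int_\Phi^\oplus\pi_\varphi\,d\varphi. \]
The $\pi_\varphi$ are irreducible and pairwise inequivalent. The representation $\pi_\varphi$ is an explicit Langlands quotient, whose $L$-parameter is the one attached to the Arthur parameter $\iota\circ(\varphi\times\mathrm{id})$.
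\end{thm}

The proof has two parts, and the first applies to any split group $G$ and any $V$. From the roots of $G$ and the weights of $V$ we extract a dominant vector $\nu$, by maximizing a concave function. It determines a parabolic subgroup $P=MN$ and a decomposition $V=V_-\oplus V_0\oplus V_+$. The Levi subgroup $M$ has a Weil representation $\hat\omega_0$ attached to $V_0$. For a tempered irreducible representation $\sigma$ of $M$, write $J(\sigma)$ for the representation of $G$ with Langlands data $(\sigma,\nu)$.

\begin{thm}[Informal version of Theorem \ref{thm:leading}]\label{thm:intro2}
Write $\hat\omega_0=\int^\oplus\sigma^{\oplus m_0(\sigma)}d\mu_0(\sigma)$.
\begin{enumerate}
\item The matrix coefficients of almost every representation in the spectrum of $\hat\omega$ are dominated by the spherical function of parameter $\nu$.
\item For almost every $\sigma$, the representation $\sigma$ is tempered and $J(\sigma)$ is unitary.
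\item The part of $\hat\omega$ that consists of representations of the form $J(\sigma)$ is
\[ \cH\cong\int^\oplus J(\sigma)^{\oplus m_0(\sigma)}\,d\mu_0(\sigma). \]
\end{enumerate}
\end{thm}

The second part is to show that $\cH$ exhausts $\hat\omega$ for the pairs \eqref{eq:four}. This is special to these pairs. It fails, for example, for the dual pair $\Sp_4\times\SO_{4,4}$, where supercuspidal representations occur although $\nu\neq0$.

Theorem \ref{thm:intro2} also applies to the $64$-dimensional spin representation of $\Spin_{13}$, where it expresses $\cH$ through the dual pair $\SO_6\times\Sp_4$ (Corollary \ref{cor:spin13}). We do not prove exhaustion in that case.

\subsection{Motivation and earlier work}

Sakellaridis and Venkatesh \cite{SV17} conjectured that the spectrum of $L^2(X)$, for a spherical variety $X$, is described by tempered parameters into a dual group of $X$, combined with one fixed Arthur $\SL_2$. Gan and Gomez \cite{GG14} proved many cases of low rank. Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} enlarged the setting from cotangent bundles $T^*X$ to hyperspherical varieties. The simplest of these that are not cotangent bundles are symplectic vector spaces, and for them the Weil representation takes the place of $L^2(X)$.

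By Knop's classification \cite{Kno06}, five irreducible representations of almost simple groups are hyperspherical and free of anomaly. They are the four in \eqref{eq:four} and the spin representation of $\Spin_{13}$. The four in \eqref{eq:four} are the expected duals of the Ginzburg--Rallis model and of its analogues, see \cite{MWZ}, and this is where $\iota$ comes from.

For classical dual pairs, the Plancherel decomposition goes back to Howe \cite{How79}, and a general treatment was given by Sakellaridis \cite{Sak17}. For the pairs \eqref{eq:four}, the closest results known to us are the following.
\begin{enumerate}
\item For $\SL_6$, $\Spin_{12}$ and $E_7$, the Weil representation appears in the minimal representation of $E_6$, $E_7$ and $E_8$ constructed by Kazhdan and Savin \cite{KS90}. There the group $G$ is centralized by a copy of $\SL_2$. Unramified representations in such exceptional theta correspondences were studied by Savin and Woodbury \cite{SW07}.
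\item Mao and Rallis \cite{MR97}, and Mao, Wan and Zhang \cite{MWZ}, compare relative trace formulas built from these Weil representations with the Kuznetsov formula of $\SL_2$. They prove the fundamental lemma and smooth transfer.
\end{enumerate}
To our knowledge the spectral decomposition itself, including the components attached to supercuspidal representations of $\SL_2$, has not been obtained before. Our proof uses neither a minimal representation nor a trace formula.

Several ingredients are well known. The estimate in \S\ref{sub:bounds} is the argument of Cowling, Haagerup and Howe \cite{CHH88}, with a positive spherical function in place of the Harish-Chandra function, as in \cite{Cow23}. Comparing roots with weights to test temperedness is due to Benoist and Kobayashi \cite{BK15}, and the case $\nu=0$ of Theorem \ref{thm:intro2} is the analogue of their criterion. The map from $\omega$ to $\omega_0$ is the top quotient of Kudla's filtration \cite{Kud86}. In \S\ref{sub:heisenberg} we use the Fourier--Jacobi functor, which Weissman \cite{Wei03} applied to small representations.

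\subsection{\texorpdfstring{The special case of $\SL_6$}{The special case of SL6}}

For $G=\SL_6$ and $V=\bigwedge^3F^6$ we have $\nu=(1,1,0,0,-1,-1)$. The group $M$ consists of three blocks of size two, and $V_0=F^2\otimes F^2\otimes F^2$. The spectrum of $\hat\omega_0$ consists of constituents of $\tau\boxtimes\tau\boxtimes\tau$, for tempered representations $\tau$ of $\GL_2(F)$. Hence $\pi_\varphi$ is a constituent of the restriction to $\SL_6(F)$ of the Speh representation with Langlands data $\tau|\det|\boxtimes\tau\boxtimes\tau|\det|^{-1}$.

Far out along the center of $M$, a matrix coefficient of $\omega$ is exactly a character times a matrix coefficient of $\omega_0$. The same limit can be computed one representation at a time in the Plancherel decomposition of $\hat\omega$, and there only the representations $J(\sigma)$ contribute. Comparing the two computations gives Theorem \ref{thm:intro2}.

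For exhaustion we must show that no vector of $\hat\omega$ escapes all such limits. After restriction to a Heisenberg subgroup of $G$, this becomes the injectivity of a Radon transform on a quadric in $F^6$. We prove that by changing the polarization in the Weil representation of $\SL_2\times\SO_6$.

\subsection{How the paper is organized}

In \S\ref{sec:leading} we work with arbitrary $(G,V)$. We define $\nu$ in \S\ref{sub:nu}, bound matrix coefficients in \S\ref{sub:bounds}, compute leading terms in \S\ref{sub:terms}, and prove Theorem \ref{thm:leading} in \S\ref{sub:leadingmain}. In \S\ref{sec:exceptional} we compute $\nu$ and $\hat\omega_0$ in the exceptional cases. In \S\ref{sec:exhaustion} we prove exhaustion, by one argument for $\SL_6$, $\Spin_{12}$, $E_7$ and a variant of it for $\Spin_{11}$, and deduce Theorem \ref{thm:main}.

\section{The leading part of the spectrum}\label{sec:leading}

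Throughout, $\varpi$ is a uniformizer of $F$, $q$ is the size of the residue field, and $\psi$ is a non-trivial character of $F$. We use the same letter for an algebraic group and its group of $F$-points.

\subsection{The setting}

Let $G$ be a split connected reductive group. Let $T\subset B$ be a split maximal torus and a Borel subgroup, and let $K_0$ be a hyperspecial subgroup adapted to $T$. Write $R$ for the set of roots and $\rho$ for the half sum of the positive ones. The letter $K$ always denotes an open subgroup of $K_0$, and $e_K$ its probability Haar measure.

Let $V$ be a symplectic representation of $G$, with multiset of weights $\Lambda$. Write $\varrho(v)$, for $v\in V$, for the operators of the smooth Heisenberg representation with central character $\psi$. A \emph{Weil representation} of $G$ is a smooth unitary representation $\omega$ on the same space with $\omega(g)\varrho(v)\omega(g)^{-1}=\varrho(gv)$. We assume that one is given, and denote its Hilbert completion by $\hat\omega$.

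\begin{fct}[The mixed model, {\cite[Chapter 2]{MVW87}}]\label{fct:mixed}
Let $\lambda$ be a cocharacter of $T$. Let $P=MN$ be the parabolic subgroup on whose unipotent radical $\lambda$ has positive weights. Decompose $V=V_-\oplus V_0\oplus V_+$ by the sign of the weights of $\lambda$. The coinvariants of $\omega$ under $\varrho(V_+)$ form the Heisenberg representation $\omega_0$ of $V_0$. Let $r:\omega\to\omega_0$ be the projection. The formula $\phi(x)=r(\varrho(x)\phi)$ identifies $\omega$ with $C_c^\infty(V_-,\omega_0)$, and $\hat\omega$ with $L^2(V_-,\hat\omega_0)$. We have $r\circ\omega(n)=r$ for $n\in N$. There is a Weil representation of $M$ on $\omega_0$ such that
\[ (\omega(m)\phi)(x)=\chi_V(m)\,\omega_0(m)\phi(m^{-1}x),\qquad \chi_V(m)=|\det(m|V_+)|^{1/2}. \]
\end{fct}

In this model $r\phi=\phi(0)$. We also set $\bar r\phi=\int_{V_-}\phi(x)\,dx$. Both $r$ and $\bar r$ are surjective.

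Write
\[ \hat\omega=\int^\oplus\pi\otimes\cM_\pi\,d\mu(\pi),\qquad \cM_\pi\neq0, \]
for the Plancherel decomposition. The space $\omega$ has countable dimension. Therefore, after discarding a null set, the maps $\phi\mapsto\phi_\pi$ are defined on all of $\omega$, are $G$-equivariant, and have dense image, see \cite{Ber88}. We use the same conventions for $\hat\omega_0$. We do not distinguish an irreducible unitary representation from its space of smooth vectors.

\subsection{\texorpdfstring{The exponent $\nu$}{The exponent nu}}\label{sub:nu}

Fix a rational Weyl-invariant inner product on $X_*(T)\otimes\R$, and use it to identify this space with its dual. Define
\[ e(Y)=\frac14\sum_{\alpha\in R}|\alpha(Y)|-\frac14\sum_{\beta\in\Lambda}|\beta(Y)|. \]

\begin{lem}\label{lem:nu}
There is a unique dominant vector $\nu$ such that $e(Y)\leq\<\nu,Y\>$ for all dominant $Y$, with equality for $Y=\nu$. It is rational, and the longest element $w$ of the Weyl group satisfies $w\nu=-\nu$.
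\end{lem}
\begin{proof}
On the dominant cone the first term of $e$ equals $\rho$. So $e$ is concave and positively homogeneous there, and $e(Y)-\frac12\<Y,Y\>$ has a unique maximum point $\nu$ on this cone. For dominant $Y$ and $\epsilon>0$ we have $e(\nu+\epsilon Y)\geq e(\nu)+\epsilon e(Y)$. Letting $\epsilon\to0$, maximality gives $e(Y)\leq\<\nu,Y\>$. Varying along the ray through $\nu$ gives $e(\nu)=\<\nu,\nu\>$.

Conversely, suppose that $\nu$ has these two properties. Then
\[ e(Y)-\tfrac12\<Y,Y\>\leq\<\nu,Y\>-\tfrac12\<Y,Y\>\leq\tfrac12\<\nu,\nu\>, \]
with equality at $Y=\nu$. So $\nu$ is the maximum point.

The cone is a finite union of relatively open rational cones, on each of which $e$ is a rational linear form. The vector $\nu$ is the orthogonal projection of one of these forms to the span of its cone, so it is rational. Finally $e(-wY)=e(Y)$, and uniqueness gives $-w\nu=\nu$.
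\end{proof}

From now on $\lambda$ is a positive multiple of $\nu$ that lies in $X_*(T)$, and $P=MN$, $V_\pm$, $V_0$, $\omega_0$ are as in Fact \ref{fct:mixed}. The element $w$ normalizes $M$, sends $P$ to its opposite, and exchanges $V_+$ with $V_-$.

Let $|\nu|$ be the positive character of $M$ with $|\nu|(Y(\varpi))=q^{-\<\nu,Y\>}$. Put
\[ \chi=\delta_P^{1/2}|\nu|^{-1},\qquad a=\lambda(\varpi)^2. \]
The identity $e(\lambda)=\<\nu,\lambda\>$ says that
\begin{equation}\label{eq:chia}
\chi(a)=\chi_V(a).
\end{equation}

In examples we will recognize $\nu$ as follows. Write $\Lambda_+$ and $\Lambda_0$ for the weights of $V_+$ and $V_0$. Write $R_M$ for the roots of $M$, and $\rho_P$ for the half sum of the roots of $N$.

\begin{lem}\label{lem:recognize}
Let $\nu$ be any rational dominant vector, and use it to define $P$, $\Lambda_+$ and $\Lambda_0$. Suppose that
\[ \nu=\rho_P-\frac12\sum_{\beta\in\Lambda_+}\beta
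\qquad\text{and}\qquad
\sum_{\beta\in\Lambda_0}|\beta(Y)|\geq\sum_{\alpha\in R_M}|\alpha(Y)|\quad\text{for all }Y. \]
Then $\nu$ is the vector of Lemma \ref{lem:nu}.
\end{lem}
\begin{proof}
For dominant $Y$ we get $e(Y)\leq\rho_P(Y)-\frac12\sum_{\Lambda_+}|\beta(Y)|\leq\<\nu,Y\>$. Both inequalities are equalities at $Y=\nu$.
\end{proof}

\subsection{Bounds on matrix coefficients}\label{sub:bounds}

Define $f_\nu(bk)=(\delta_B^{1/2}|\nu|^{-1})(b)$ for $b\in B$ and $k\in K_0$. Let
\[ \Xi_\nu(g)=\int_{K_0}f_\nu(kg)\,dk \]
be the corresponding positive spherical function. Since $\nu$ and $-\nu$ are conjugate under the Weyl group, we have $\Xi_\nu(g^{-1})=\Xi_\nu(g)$.

\begin{lem}\label{lem:coefficient}
For $\phi,\phi'\in\omega$ there is a constant $C$ with $|\<\omega(g)\phi,\phi'\>|\leq C\,\Xi_\nu(g)$ for all $g\in G$.
\end{lem}
\begin{proof}
By the Cartan decomposition and $K_0$-finiteness, we may assume that $g=t=Y(\varpi)$ with $Y$ dominant. Choose a $T$-stable polarization of $V$. In the corresponding Schr\"odinger model, $t$ acts by a normalized diagonal substitution, up to a scalar of absolute value $1$. Each pair of weights $\pm\beta$ therefore contributes a factor $q^{-|\beta(Y)|/2}$, and
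\[ |\<\omega(t)\phi,\phi'\>|\leq Cq^{-\frac14\sum_\Lambda|\beta(Y)|}=Cq^{e(Y)-\rho(Y)}\leq Cq^{\<\nu-\rho,Y\>}=Cf_\nu(t). \]
Let $I\subset K_0$ be the Iwahori subgroup attached to $B$. The Iwahori factorization gives $f_\nu(kt)=f_\nu(t)$ for $k\in I$. Hence $f_\nu(t)\leq[K_0:I]\,\Xi_\nu(t)$.
\end{proof}

\begin{pro}\label{pro:uniform}
For $\mu$-almost every $\pi$, every $K$, and all $v,v'\in\pi^K\otimes\cM_\pi$, we have
\begin{equation}\label{eq:uniform}
|\<\pi(g)v,v'\>|\leq[K_0:K]^2\,\Xi_\nu(g)\,\|v\|\,\|v'\|\qquad(g\in G).
\end{equation}
\end{pro}
\begin{proof}
Let $h=e_K*\delta_g*e_K$ and $h_0=e_{K_0}*\delta_g*e_{K_0}$. Then $0\leq h\leq[K_0:K]^2h_0$. Integration against $\Xi_\nu$ is multiplicative on $K_0$-bi-invariant measures. So for a unit vector $\phi\in\omega$, Jensen's inequality and Lemma \ref{lem:coefficient} give
\[ \|\omega(h)\phi\|^{2n}\leq\<\omega(h^**h)^n\phi,\phi\>\leq C\big([K_0:K]^2\,\Xi_\nu(g)\big)^{2n}, \]
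with $C$ independent of $n$. Hence $\|\hat\omega(h)\|\leq[K_0:K]^2\,\Xi_\nu(g)$. There are countably many measures $h$, so for almost every $\pi$ the same bound holds for all the operators $\pi(h)$.
\end{proof}

We discard the null set on which \eqref{eq:uniform} fails.

\subsection{Leading terms}\label{sub:terms}

For a tempered irreducible representation $\sigma$ of $M$, put $I(\sigma)=\Ind_P^G(\sigma|\nu|^{-1})$, with normalized induction. Jacquet modules are unnormalized. Write $\Xi_M$ for the Harish-Chandra function of $M$. We use the following standard results. Parts (1)--(3) belong to the Langlands classification \cite[Chapter XI, \S2]{BW00}, and (4) is Casselman's pairing \cite[\S4]{Cas95}.

\begin{fct}\label{fct:langlands}\leavevmode
\begin{enumerate}
\item $I(\sigma)$ has a unique irreducible subrepresentation $J(\sigma)$, and $J(\sigma)$ determines $\sigma$. Exactly one composition factor of $\chi^{-1}\otimes I(\sigma)_N$ has unitary central character. It is $\sigma$, and it is a quotient of $\chi^{-1}\otimes J(\sigma)_N$.
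\item The Hermitian dual of $J(\sigma)$ is $J({}^w\sigma)$.
\item There is $c>0$ such that $\chi(a^nm)^{-1}\,\Xi_\nu(a^nm)\to c\,\Xi_M(m)$ as $n\to\infty$, for every $m\in M$.
\item Let $\pi$ be admissible. There is a pairing that identifies $(\pi^\vee)_{\bar N}$ with $(\pi_N)^\vee$ and has the following property. For $v\in\pi$, $v^\vee\in\pi^\vee$, $m\in M$ and all large $n$, the number $\<\pi(a^nm)v,v^\vee\>$ is the pairing of the images of $\pi(a^nm)v$ and $v^\vee$.
\end{enumerate}
\end{fct}

\begin{lem}\label{lem:leadingpi}
Let $\pi$ be an irreducible unitary representation satisfying \eqref{eq:uniform}. Then the limit
\[ c_\pi(m;v,v')=\lim_{n\to\infty}\chi(a^nm)^{-1}\<\pi(a^nm)v,v'\> \]
exists for all $m\in M$ and $v,v'\in\pi$.
\begin{enumerate}
\item If $\pi$ is not of the form $J(\sigma)$, then $c_\pi=0$.
\item If $\pi=J(\sigma)$, then ${}^w\sigma\cong\sigma$, and there are surjective linear maps $j,\bar\jmath:\pi\to\sigma$ with $c_\pi(m;v,v')=\<\sigma(m)jv,\bar\jmath v'\>$.
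\end{enumerate}
\end{lem}
\begin{proof}
The element $a$ acts on the finite length representation $\chi^{-1}\otimes\pi_N$ by an endomorphism $b$. By \eqref{eq:uniform} and Fact \ref{fct:langlands}(3,4), every matrix coefficient of $b^n$ stays bounded as $n\to\infty$. So the eigenvalues of $b$ have absolute value at most $1$. Moreover $b$ is semisimple on the direct summand $\sigma_\pi$ on which they have absolute value $1$. If $\sigma_\pi=0$, then the limit exists and is zero, and $\pi$ is not of the form $J(\sigma)$ by Fact \ref{fct:langlands}(1).

Assume $\sigma_\pi\neq0$. Choose $n_k\to\infty$ such that $\zeta^{n_k}\to1$ for each eigenvalue $\zeta$ of $b$ on $\sigma_\pi$. Along this sequence the limit exists. By Fact \ref{fct:langlands}(4), every matrix coefficient of $\sigma_\pi$ is obtained as such a limit. These coefficients are therefore $O(\Xi_M)$, and all composition factors of $\sigma_\pi$ are tempered.

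Let $\sigma$ be an irreducible quotient of $\sigma_\pi$. Frobenius reciprocity embeds $\pi$ in $I(\sigma)$, so $\pi=J(\sigma)$. Fact \ref{fct:langlands}(1) then gives $\sigma_\pi=\sigma$. Since $\pi$ is unitary, Fact \ref{fct:langlands}(2) gives ${}^w\sigma\cong\sigma$. In particular, $\sigma$ is trivial on $y\,w(y)^{-1}$ for every $y$ in the center of $M$. Taking $y=\lambda(\varpi)$ shows that $\sigma(a)=1$. Hence the full limit exists and has the stated form.
\end{proof}

Let $\mathcal Y$ be the set of those $\pi$ that are of the form $J(\sigma)$. It is the measurable set on which $c_\pi\neq0$. We extend $c_\pi$ to $\pi\otimes\cM_\pi$ using the inner product of $\cM_\pi$.

\begin{pro}\label{pro:identity}
We have $\chi_V=\chi$. For $\phi,\phi'\in\omega^K$ and $m\in M$ we have
\begin{equation}\label{eq:identity}
\<\omega_0(m)r\phi,\bar r\phi'\>=\int_{\mathcal Y}c_\pi(m;\phi_\pi,\phi'_\pi)\,d\mu(\pi),
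\end{equation}
and the integrand is bounded by $c\,[K_0:K]^2\,\Xi_M(m)\,\|\phi_\pi\|\,\|\phi'_\pi\|$.
\end{pro}
\begin{proof}
Put $\eta=\chi_V/\chi$. The element $a^{-1}$ contracts $V_-$. So for large $n$ we have $\phi((a^nm)^{-1}x)=\phi(0)$ on the support of $\phi'$. Together with \eqref{eq:chia}, this gives
\[ \chi(a^nm)^{-1}\<\omega(a^nm)\phi,\phi'\>=\eta(m)\,\<\omega_0(a^nm)r\phi,\bar r\phi'\>. \]
By Proposition \ref{pro:uniform}, Fact \ref{fct:langlands}(3) and dominated convergence, the left side tends to the right side of \eqref{eq:identity}. The same two results give the bound on the integrand.

Since $a$ acts trivially on $V_0$, the operator $\omega_0(a)$ is a scalar of absolute value $1$. The convergence just proved forces this scalar to be $1$. So \eqref{eq:identity} holds with an extra factor $\eta(m)$ on the left.

Let $z=y\,w(y)^{-1}$ with $y$ central in $M$. By Lemma \ref{lem:leadingpi}(2), the right side of \eqref{eq:identity} is unchanged when $m$ is replaced by $zm$. As $r$ and $\bar r$ are surjective, we get $\eta(z)\omega_0(z)=1$. Since $\omega_0$ is unitary and $\eta$ is positive, $\eta(z)=1$. On the other hand $\eta\circ w=\eta^{-1}$, so $\eta(z)=\eta(y)^2$. A positive character of $M$ that is trivial on the center is trivial.
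\end{proof}

\subsection{Main result}\label{sub:leadingmain}

\begin{dfn}
The \emph{leading part} of $\hat\omega$ is the closed subrepresentation $\cH=\int_{\mathcal Y}^\oplus\pi\otimes\cM_\pi\,d\mu(\pi)$.
\end{dfn}

\begin{thm}\label{thm:leading}
Let $\hat\omega_0=\int^\oplus\sigma^{\oplus m_0(\sigma)}d\mu_0(\sigma)$, with $1\leq m_0(\sigma)\leq\infty$, be the Plancherel decomposition. For $\mu_0$-almost every $\sigma$, the representation $\sigma$ is tempered and $J(\sigma)$ is unitary. Moreover
\[ \cH\cong\int^\oplus J(\sigma)^{\oplus m_0(\sigma)}\,d\mu_0(\sigma). \]
\end{thm}
\begin{proof}
For $h$ in the Hecke algebra of $M$, write $c_\pi(h;v,v')$ for the integral of $c_\pi(m;v,v')$ against $h$.

\underline{Step 1: Transport $\mu$ to the unitary dual of $M$.}\\
The map $J(\sigma)\mapsto\sigma$ on $\mathcal Y$ is injective. We check that it is measurable. Let $h$ be bi-invariant under a compact open subgroup $K_M\subset M$. Choose vectors $\phi_i,\phi'_i$ from a fixed countable basis of $\omega$ so that the matrix $A(h')=\big(c_\pi(h';\phi_{i,\pi},\phi'_{k,\pi})\big)_{i,k}$ is invertible of maximal size for $h'=e_{K_M}$. (Here we project $\cM_\pi$ to a measurably chosen line.) Then $\operatorname{tr}\sigma(h)=\operatorname{tr}\big(A(h)A(e_{K_M})^{-1}\big)$, which is measurable in $\pi$.

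Let $\mu_1$ be the image of $\mu|_{\mathcal Y}$, and put $m_1(\sigma)=\dim\cM_{J(\sigma)}$. We must show that $\mu_0$ and $\mu_1$ are equivalent and that $m_0=m_1$ almost everywhere. We may take both measures finite. Let $d_0$ and $d_1$ be their densities with respect to $\mu_2=\mu_0+\mu_1$, and set
\begin{align*}
B_0(\sigma;h,\phi,\phi')&=d_0(\sigma)\,\<\sigma(h)(r\phi)_\sigma,(\bar r\phi')_\sigma\>,\\
B_1(\sigma;h,\phi,\phi')&=d_1(\sigma)\,c_{J(\sigma)}(h;\phi_{J(\sigma)},\phi'_{J(\sigma)}).
\end{align*}
Both are $\mu_2$-integrable in $\sigma$. By Proposition \ref{pro:identity} they have the same integral.

\underline{Step 2: $B_0=B_1$ almost everywhere.}\\
Let $z$ lie in the Bernstein center of $M$. Replacing $h$ by $zh$ multiplies both $B_i$ by the scalar $z(\sigma)$. The infinitesimal characters of the unitary $\sigma$ with $\sigma(h)\neq0$ lie in a compact subset of the Bernstein variety. On the closure of this set the functions $z$ separate points and are closed under complex conjugation. By the Stone--Weierstrass theorem, the image of the measure $(B_0-B_1)\mu_2$ on the Bernstein variety is zero.

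The infinitesimal character map has finite fibers. We disintegrate $\mu_2$ along it, with weights $p(\sigma)$ that are positive almost everywhere. The variables $h,\phi,\phi'$ range over spaces of countable dimension. So for almost every fiber we have
\[ \sum_\sigma p(\sigma)\,(B_0-B_1)(\sigma;h,\phi,\phi')=0\qquad\text{for all }h,\phi,\phi', \]
where $\sigma$ runs over the fiber. The term indexed by $\sigma$ depends on $h$ only through $\sigma(h)$. By the density theorem for inequivalent irreducible representations, each term vanishes.

\underline{Step 3: Compare ranks.}\\
Fix $\sigma$ outside a null set, and choose $K_M$ with $\sigma^{K_M}\neq0$. Consider the sesquilinear forms $B_i(\sigma;e_{K_M},\cdot,\cdot)$ on $\omega$. The maps $r,\bar r,j,\bar\jmath$ are surjective, and the maps to the fibers of the two direct integrals have dense image. So the $i$-th form has rank $m_i(\sigma)\dim\sigma^{K_M}$ if $d_i(\sigma)\neq0$, and rank $0$ otherwise. By Step 2 the two forms are equal. Hence $d_0$ and $d_1$ vanish on the same set, and $m_0=m_1$ elsewhere.
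\end{proof}

\section{The exceptional representations}\label{sec:exceptional}

In this section $(G,V)$ is one of the pairs \eqref{eq:four} or the pair $(\Spin_{13},F^{64})$.

\subsection{The five cases}

\begin{lem}\label{lem:split}
Let $G'$ be split, simply connected and almost simple, and let $V'$ be a symplectic representation of $G'$. Suppose that under a long root $\SL_2$ the space $V'$ is the sum of an even number of copies of $F^2$ and a trivial representation. Then $G'$ has exactly one Weil representation attached to $V'$.
\end{lem}
\begin{proof}
A topological central extension of $G'$ by a finite group splits if it splits over a long root $\SL_2$, by \cite{Moo68}. The metaplectic double cover splits over this $\SL_2$, because it belongs to a dual pair with an even orthogonal group. Uniqueness holds because $G'$ is perfect.
\end{proof}

For $\SL_6$, $\Spin_{11}$, $\Spin_{12}$, $E_7$, $\Spin_{13}$ the number of copies is $6$, $8$, $8$, $12$, $16$. So $\omega$ is well defined in each case.

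We use the standard coordinates on the root systems. For $\Spin_{12}$ we take the half-spin representation whose weights $\frac12(\pm1,\dots,\pm1)$ have an odd number of minus signs. The other one is its twist by an outer automorphism.

For $E_7$ we use the coordinates of the second factor of $\SL_2\times\Spin_{12}$. Under this group $V=(F^2\otimes F^{12})\oplus F^{32}$. The roots outside it are the weights of $F^2$ tensored with the other half-spin representation. The vectors in the table have zero component along $\SL_2$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
G&\nu&\rho_P&\frac12\sum_{\Lambda_+}\beta\\ \hline
\SL_6&(1,1,0,0,-1,-1)&(2,2,0,0,-2,-2)&(1,1,0,0,-1,-1)\\
\Spin_{11}&(2,2,1,1,0)&(4,4,2,2,0)&(2,2,1,1,0)\\
\Spin_{12}&\frac12(5,5,3,3,1,1)&\frac12(9,9,5,5,1,1)&(2,2,1,1,0,0)\\
E_7&(8,3,2,1,0,0)&(13,4,3,2,0,0)&(5,1,1,1,0,0)\\
\Spin_{13}&(1,1,1,1,0,0)&(4,4,4,4,0,0)&(3,3,3,3,0,0)
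\end{array}
\]

\begin{lem}\label{lem:table}
For a suitable choice of $B$, the vector of Lemma \ref{lem:nu} is the one in the table. For the pairs \eqref{eq:four}, the derived group of $M$ is $\SL_2^3$ and $V_0=F^2\otimes F^2\otimes F^2$. For $\Spin_{13}$, it is $\SL_4\times\Sp_4$ and $V_0=\bigwedge^2F^4\otimes F^4$.
\end{lem}
\begin{proof}
Start from the vector $\nu$ in the table. The roots and weights orthogonal to it give the stated $M$ and $V_0$. Summing those that are positive on it gives the last two columns, whose difference is $\nu$. It remains to check the inequality of Lemma \ref{lem:recognize}. We may assume that $Y$ is dominant for $M$.

For $\SL_2^3$ with coordinates $y_i\geq0$, the right side is $4(y_1+y_2+y_3)$. The left side is at least twice the sum of the four weights $\pm y_1\pm y_2\pm y_3$ that have at most one minus sign. This also equals $4(y_1+y_2+y_3)$.

For $\Spin_6\times\Sp_4$, we may assume $x_1\geq x_2\geq x_3\geq0$ and $y_1\geq y_2\geq0$. After division by $4$ the inequality reads
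\[ \sum_{i,k}\max(x_i,y_k)\geq2x_1+x_2+2y_1+y_2. \]
The terms with $(i,k)=(1,1),(1,2),(2,2),(2,1),(3,1),(3,2)$ are at least $x_1,x_1,x_2,y_1,y_1,y_2$, respectively.
\end{proof}

\begin{cor}\label{cor:spin13}
Let $G=\Spin_{13}$. Then $\hat\omega_0$ extends to $M$ the Weil representation of the dual pair $\SO_6\times\Sp_4$. For almost every $\sigma$ in its spectrum, the representation $J(\sigma)$ is unitary, and $\hat\omega$ contains $\int^\oplus J(\sigma)^{\oplus m_0(\sigma)}d\mu_0(\sigma)$.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:leading} and Lemma \ref{lem:table}.
\end{proof}

\subsection{The triple tensor product}

From now on $(G,V)$ is one of the pairs \eqref{eq:four}. The image of the algebraic group $M$ in $\Sp(V_0)$ has group of $F$-points
\[ \bar M=\{(g_1,g_2,g_3)\in\GL_2(F)^3:\det(g_1g_2g_3)=1\}\big/\{(z_1,z_2,z_3)\text{ scalar}:z_1z_2z_3=1\}. \]
This group has a standard Weil representation $\omega^\flat$ on $C_c^\infty(\mathrm{Mat}_2(F))$, which is used in the theta correspondence for similitudes \cite{Rob96}. The first factor $\SL_2$ acts by the Weil representation of a non-zero multiple of the quadratic form $\det$. A pair $(g_2,g_3)$, completed by the diagonal matrix $g_1$ that has one entry equal to $1$, acts by
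\begin{equation}\label{eq:flat}
f\mapsto|\det(g_2g_3)|\,f({}^tg_2\,x\,g_3).
\end{equation}

Two Weil representations of $M$ can differ by a character. The next lemma shows that no character appears here.

\begin{lem}\label{lem:notwist}
The map $M\to\bar M$ is surjective, and $\omega_0$ is the pullback of $\omega^\flat$.
\end{lem}
\begin{proof}
Let $\alpha_1,\alpha_2,\alpha_3$ be the positive roots of $M$. Then $\Lambda_0$ consists of the weights $\frac12(\pm\alpha_1\pm\alpha_2\pm\alpha_3)$, and the kernel of $M\to\bar M$ is the subgroup of $T$ on which they vanish. A character of $T$ in $\Q\Lambda_0$ has the form $\frac12\sum c_i\alpha_i$ with $c_i\in\Z$. Modulo $\Z\Lambda_0$ it is therefore $0$ or some $\frac12\alpha_i$. Half of a root is never a weight for our groups. So $\Z\Lambda_0$ is saturated and the kernel is a split torus. Hilbert's Theorem 90 gives the surjectivity.

The weights of $V$ are non-zero and of multiplicity one. The Schr\"odinger models for the various $T$-stable polarizations are related by partial Fourier transforms. These intertwine the actions of $T$ by normalized substitutions. We claim that $\omega|_T$ is this action.

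Let $\theta$ be a long root, and write $V=(F^2\otimes E)\oplus V'$ under its $\SL_2$. Since $\frac12\theta$ is not a weight, the even-dimensional quadratic space $E$ is split. So $\theta^\vee(s)$ acts on $C_c^\infty(E)$ by the normalized dilation, and trivially on the factor attached to $V'$. The coroots of the long roots generate $X_*(T)$, and the claim follows.

By Fact \ref{fct:mixed}, $T$ then acts by normalized substitutions on $\omega_0$ as well. The same is true for $\omega^\flat$. A character of $M$ that is trivial on $T$ is trivial.
\end{proof}

We identify $\Phi$ with the set of tempered irreducible representations $\tau$ of $\GL_2(F)$ modulo unitary twists. The restriction of $\tau\boxtimes\tau\boxtimes\tau$ defines a representation of $\bar M$ that depends only on the class $\varphi$ of $\tau$.

\begin{pro}\label{pro:triple}
We have $\hat\omega_0\cong\int^\oplus_\Phi\sigma_\varphi\,d\varphi$. The $\sigma_\varphi$ are irreducible and pairwise inequivalent, and $\sigma_\varphi$ is a constituent of $\tau\boxtimes\tau\boxtimes\tau$.
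\end{pro}
\begin{proof}
By Lemma \ref{lem:notwist} we may work with $\omega^\flat$. Up to the automorphism $g_2\mapsto{}^tg_2^{-1}$, the action \eqref{eq:flat} is the two-sided regular representation of $\GL_2(F)$. Its commutant is the algebra of bounded measurable functions of $\tau$.

A unipotent subgroup of the first $\SL_2$ acts by multiplication by the functions $\psi(b\det x)$. The von Neumann algebra they generate contains multiplication by $\xi\circ\det$, for every unitary character $\xi$ of $F^\times$. So an operator commuting with $\bar M$ is a function of $\tau$ that is invariant under twists. Conversely, such a function lies in the von Neumann algebra generated by the second $\SL_2$, and so it commutes with the first. The commutant of $\bar M$ is therefore $L^\infty(\Phi)$. This proves everything except the last assertion.

Almost every $\sigma_\varphi$ is a tempered quotient of $\omega^\flat$. It is a constituent of some $\tau_1\boxtimes\tau_2\boxtimes\tau_3$ with each $\tau_i$ generic. The theta correspondence between $\GL_2$ and the split $\mathrm{GSO}_4$ says that this forces $\tau_1\cong\tau_2\cong\tau_3$, see \cite{Shi72} and \cite[\S8]{GT11}. Restriction to the second $\SL_2$ shows that $\tau_2$ is a twist of $\tau$.
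\end{proof}

\section{Exhaustion}\label{sec:exhaustion}

We now show that $\cH=\hat\omega$ for the pairs \eqref{eq:four}.

\subsection{Controlled linear forms}

Write $\mathrm{pr}$ for the orthogonal projection of $\hat\omega$ onto $\cH$.

\begin{dfn}
A linear form $\ell$ on $\omega$ is \emph{controlled} if for every $K$ there is a constant $C$ with $|\ell(\phi)|\leq C\,\|\mathrm{pr}\,\phi\|$ for all $\phi\in\omega^K$.
\end{dfn}

\begin{lem}\label{lem:controlled}\leavevmode
\begin{enumerate}
\item For $\xi\in\omega_0$, the form $\phi\mapsto\<r\phi,\xi\>$ is controlled.
\item The controlled forms are a vector space. It is stable under the action of compactly supported measures on $G$.
\item Let $\Psi\in\cH^\perp$ be the limit of a sequence $\phi_k\in\omega^K$. Then $\ell(\phi_k)\to0$ for every controlled $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), write $\xi=\bar r\phi'$, shrink $K$ so that it fixes $\phi'$, and apply Proposition \ref{pro:identity} with $m=1$. For (2), note that the translates of $\omega^K$ by a compact set are all fixed by one smaller $K$. Part (3) holds because $\mathrm{pr}\,\phi_k\to0$.
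\end{proof}

Smooth vectors are dense in $\cH^\perp$, and each of them is a limit as in (3). So it suffices to produce enough controlled forms to force $\Psi=0$.

\subsection{A Radon transform on quadrics}

Let $(E,Q)$ be a split quadratic space of dimension $2n\geq6$, and let $C=\Spin(E)$. Let $E=E_-\oplus E_0\oplus E_+$, where $E_\pm$ are dual isotropic subspaces and $E_0=(E_-\oplus E_+)^\perp$ has dimension $4$.

Fix $t\in F^\times$. Let $X=Q^{-1}(t)$, with its invariant measure, and let $X_0=X\cap E_0$. For $f\in C_c^\infty(X)$ and $x_0\in X_0$, put
\[ \cR f(x_0)=\int_{E_+}f(x_0+y)\,dy. \]

\begin{lem}\label{lem:radon}
There is a subspace $\cE\subset C_c^\infty(X)$, dense in $L^2(X)$, with the following property. Let $h\in\cE$, and let $K'\subset C$ be a compact open subgroup. Then the form $f\mapsto\<f,h\>$ on $C_c^\infty(X)^{K'}$ is a finite linear combination of forms $f\mapsto\cR(cf)(x_0)$, with $c\in C$ and $x_0\in X_0$.
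\end{lem}
\begin{proof}
\underline{Step 1: An inversion formula on $E$.}\\
View $C_c^\infty(E)$ as the Weil representation of $\SL_2\times\SO(E)$ attached to $F^2\otimes E$. The same integral defines a map $\cR:C_c^\infty(E)\to C_c^\infty(E_0)$. It is the projection to the coinvariants of $F^2\otimes E_+$.

Choose dual maximal isotropic subspaces $D\supset E_+$ and $D'\supset E_-$, and let $D'_0=D'\cap E_0$, which has dimension $2$. A partial Fourier transform $f\mapsto\tilde f$ takes us to the model $C_c^\infty(F^2\otimes D')$. In this model $\SL_2\times\SL(D')$ acts by linear substitutions, and $\cR$ becomes restriction to $F^2\otimes D'_0$. The group $\SL(D')$ lifts to $C$. Since $n\geq3$, it is transitive on the open set $\Omega\subset F^2\otimes D'$ of tensors of rank two.

Let $H\in C_c^\infty(E)$ be such that $\tilde H$ is supported in $\Omega$. Fix $y_0\in\Omega\cap(F^2\otimes D_0')$. By transitivity there is $\gamma\in C_c^\infty(\SL(D'))$ with
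\[ \<f,H\>=\int\gamma(c)\,(c\tilde f)(y_0)\,dc\qquad\text{for all }f. \]
The function $\gamma$ is left invariant under an open subgroup. So the same formula holds with $y_0$ replaced by any nearby point. Averaging over a small neighborhood of $y_0$ in $F^2\otimes D'_0$, we find $\xi\in C_c^\infty(E_0)$ with
\begin{equation}\label{eq:inversion}
\int_Ef\,\overline H=\int\gamma(c)\int_{E_0}\cR(cf)\,\overline\xi\;dc.
\end{equation}

\underline{Step 2: Restriction to $X$.}\\
Both $\cR$ and the action of $C$ commute with multiplication by functions of $Q$. Multiply $f$ by the characteristic function of $Q^{-1}(t+\varpi^k\mathcal O_F)$, divide by the volume of $\varpi^k\mathcal O_F$, and let $k\to\infty$. This gives \eqref{eq:inversion} with $E$ and $E_0$ replaced by $X$ and $X_0$.

The group $\Spin(E_0)$ commutes with $\cR$ and has open orbits on $X_0$. So $\cR(cf)(x_0)$ is locally constant in $(c,x_0)$, uniformly for $K'$-invariant $f$. The right side of the identity is therefore a finite sum. We let $\cE$ be the space of all restrictions $H|_X$.

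\underline{Step 3: Density.}\\
Suppose that $f\in L^2(X)$ is orthogonal to $\cE$. Choose a compact open subgroup $A\subset F^\times$ with $-1\notin A$. Define $f_1\in L^2(E)$ by $f_1(sx)=f(x)$ for $s\in A$ and $x\in X$, and by $f_1=0$ elsewhere.

The space of functions $H$ is stable under dilations, because these come from the diagonal torus of $\SL_2$, which preserves $\Omega$. So $f_1$ is orthogonal to every $H$. These are dense in $L^2(E)$, since $\Omega$ has full measure. Hence $f=0$.
\end{proof}

\subsection{\texorpdfstring{The groups $\SL_6$, $\Spin_{12}$ and $E_7$}{The groups SL6, Spin12 and E7}}\label{sub:heisenberg}

Let $\theta$ be a root of $M$. Under its $\SL_2$ we have $V=(F^2\otimes E)\oplus V'$, where $E$ is a split quadratic space and $V'$ is trivial. Let $\fg=\bigoplus_{i=-2}^2\fg_i$ be the grading by $\theta^\vee$. Then $U=\exp(\fg_1\oplus\fg_2)$ is a Heisenberg group, whose center is the root subgroup $\{u_\theta(b)\}$.

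The centralizer of this $\SL_2$ contains a copy of $C=\Spin(E)$ that is generated by root subgroups. For $\Spin_{12}$ this identification uses triality. The data are as follows.
\[
\begin{array}{c|c|c|c|c}
G&C&\dim E&\fg_1&\dim V'\\ \hline
\SL_6&\SL_4&6&F^4\oplus(F^4)^*&8\\
\Spin_{12}&\Spin_8&8&F^8\oplus F^8&16\\
E_7&\Spin_{12}&12&F^{32}&32
\end{array}
\]
In each case $\dim\fg_1=\dim V'$.

The cocharacter $\lambda$ commutes with the $\SL_2$ of $\theta$, and we use the subscripts $-,0,+$ for the signs of its weights. By Lemma \ref{lem:table}, $V_0=F^2\otimes E_0$ with $\dim E_0=4$. Hence $V'=V'_-\oplus V'_+$.

\begin{pro}\label{pro:heisenberg}
For these three groups, $\cH=\hat\omega$.
\end{pro}
\begin{proof}
Apply Fact \ref{fct:mixed} to $\theta^\vee$. This gives $\omega=C_c^\infty(E,\omega')$, where $(\varrho',\omega')$ is the Heisenberg representation of $V'$. The group $C$ acts on $E$, and on $\omega'$ by a Weil representation. Let $\delta$ be a non-zero linear form on $\omega'$ that is invariant under $\varrho'(V'_+)$. It is unique up to a scalar. We may identify $\omega_0$ with $C_c^\infty(E_0)$ so that
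\begin{equation}\label{eq:rmodel}
r\phi(x_0)=\int_{E_+}\delta\big(\phi(x_0+y)\big)\,dy.
\end{equation}

\underline{Step 1: The action of $U$.}\\
The description of the model in Fact \ref{fct:mixed} shows that $(\omega(u)\phi)(x)=\kappa_x(u)\phi(x)$ for $u\in U$, where
\[ \kappa_x(\exp Z)=\varrho'(-Zx)\quad(Z\in\fg_1),\qquad\kappa_x(u_\theta(b))=\psi(bQ(x)). \]
Here $E$ is identified with the $(-1)$-weight space of $\theta^\vee$ in $V$, and the second formula normalizes $Q$. Suppose $Q(x)\neq0$. Comparing commutators shows that $Z\mapsto Zx$ is a similitude from $\fg_1$ to $V'$. It is bijective because the dimensions agree. So $\kappa_x$ is irreducible.

\underline{Step 2: Separation of variables.}\\
Fix $t\in F^\times$ and put $X=Q^{-1}(t)$. Let $\kappa$ be the irreducible smooth representation of $U$ with central character $b\mapsto\psi(bt)$. By Lemma \ref{lem:split} it extends to $C\ltimes U$.

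The lines $\Hom_U(\kappa,\kappa_x)$ form a $C$-equivariant line bundle on $X$. The group $C$ is transitive on $X$, and its stabilizers are split groups $\Spin_{2n-1}(F)$, which are perfect. So the bundle has a $C$-invariant section $(s_x)$ consisting of isometries. We obtain an isometric $C\ltimes U$-isomorphism
\[ C_c^\infty(X)\otimes\kappa\to C_c^\infty(X,\omega'),\qquad f\otimes\zeta\mapsto\big(x\mapsto f(x)s_x\zeta\big). \]
Through restriction to $X$, we regard linear forms on the left side as linear forms on $\omega$.

\underline{Step 3: The map $r$ in the separated variables.}\\
Fix $x_0\in X_0$ and put $\delta_0=\delta\circ s_{x_0}$. The map $Z\mapsto Zx_0$ commutes with $\lambda$, so it carries $\fg_{1,+}$ onto $V'_+$. Therefore $\fg_{1,+}$ is Lagrangian, and $\delta_0$ spans the space of $\exp(\fg_{1,+})$-invariant forms on $\kappa$.

The group $N\cap C$ preserves $V'_+$ and $\fg_{1,+}$. So it acts on the lines spanned by $\delta$ and $\delta_0$ through characters. These characters are invariant under $T\cap C$, and so they are trivial. It follows that $\delta\circ s_{nx_0}=\delta_0$ for $n\in N\cap C$. Eichler transformations show that $N\cap C$ is transitive on $x_0+E_+$. By \eqref{eq:rmodel}, the form $\phi\mapsto r\phi(x_0)$ is therefore
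\begin{equation}\label{eq:separated}
f\otimes\zeta\mapsto\cR f(x_0)\,\delta_0(\zeta).
\end{equation}

\underline{Step 4: Controlled forms.}\\
The subgroup $\theta^\vee(F^\times)\Spin(E_0)$ of $M$ acts on $C_c^\infty(E_0)$ by linear substitutions, up to a smooth character. The orbit of $x_0$ under it is open. So for $\phi\in\omega^K$, the function $r\phi$ is constant on a neighborhood of $x_0$ that depends only on $K$. By Lemma \ref{lem:controlled}(1), the form \eqref{eq:separated} is controlled.

Average $\delta_0$ over a small compact open subgroup of $U$. This gives a non-zero smooth linear form on $\kappa$. Since $\kappa$ is irreducible, its $U$-translates span all smooth forms. Translating also by $C$, Lemma \ref{lem:controlled}(2) shows that
\[ f\otimes\zeta\mapsto\cR(cf)(x_0)\,\<\zeta,\zeta'\> \]
is controlled for all $c\in C$, $x_0\in X_0$ and $\zeta'\in\kappa$.

For $\phi\in\omega^K$, the contraction of $\phi|_X$ with $\zeta'$ is fixed by an open subgroup of $C$ that depends only on $K$ and $\zeta'$. Lemma \ref{lem:radon} now shows that $\phi\mapsto\<\phi|_X,h\otimes\zeta'\>$ is controlled for all $h\in\cE$ and $\zeta'\in\kappa$.

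\underline{Step 5: Conclusion.}\\
Let $\Psi\in\cH^\perp$ be the limit of $\phi_k\in\omega^K$. All $K$-fixed vectors are invariant under dilation by one compact open subgroup $A\subset F^\times$. So restriction to $X$ is a bounded map $\hat\omega^K\to L^2(X,\hat\omega')$. By Step 4 and Lemma \ref{lem:controlled}(3), $\Psi|_X$ is orthogonal to all $h\otimes\zeta'$. These span a dense subspace, so $\Psi$ vanishes on $AX$. As $t$ was arbitrary, $\Psi=0$.
\end{proof}

\subsection{\texorpdfstring{The group $\Spin_{11}$}{The group Spin11}}

For a long root of $\Spin_{11}$ we have $\dim\fg_1<\dim V'$, so the preceding argument does not apply. We use the short root $\theta=e_5$ of $M$ instead.

The parabolic subgroup defined by $\theta^\vee$ has abelian unipotent radical $U\cong F^9$. Its Levi subgroup $L$ has derived group $\Spin_9$. We have $V=F^2\otimes S$, where $S$ is the $16$-dimensional spin representation of $\Spin_9$. By \cite{Igu70}, the group $\Spin_9$ preserves a non-degenerate quadratic form $Q$ on $S$ and is transitive on each non-zero level set of $Q$.

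Let $C=\Spin_8\subset\Spin_9$ be generated by the long root subgroups. It contains the image of $\lambda$. Under $C$, the space $S$ is the orthogonal sum of the two half-spin representations. One of them, which we call $E$, contains the $4$-dimensional space $S_0$. Thus $E_0=S_0$, and triality identifies $C$ with $\Spin(E,Q|_E)$.

\begin{pro}\label{pro:spin11}
For $G=\Spin_{11}$, we have $\cH=\hat\omega$.
\end{pro}
\begin{proof}
Fact \ref{fct:mixed}, applied to $\theta^\vee$, gives $\omega=C_c^\infty(S)$. The group $L$ acts by linear substitutions, up to a character. An element $u\in U$ acts by multiplication by $\psi(\<u,\Gamma(x)\>)$, for an $L$-equivariant quadratic map $\Gamma:S\to U^*$. We have
\[ r\phi(x_0)=\int_{S_+}\phi(x_0+y)\,dy. \]
Fix $t\in F^\times$, put $X=E\cap Q^{-1}(t)$, and let $x_0\in X_0$. As in Step 4 of the proof of Proposition \ref{pro:heisenberg}, the form $\phi\mapsto r\phi(x_0)$ is controlled.

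Under $C$, the space $U^*$ is the sum of a trivial line and the vector representation. The latter does not occur in $\operatorname{Sym}^2E$. The component of $\Gamma$ along the trivial line is the non-degenerate form by which the root subgroup of $\theta$ acts. So $\Gamma$ maps $X$ to a single anisotropic vector $y_0$. Its stabilizer in $\Spin_9$ is $C$, and its $L$-orbit is open.

Put $N_9=N\cap\Spin_9$ and $N_8=N\cap C$. The tangent space at $x_0$ to its $\Spin_9$-orbit is $x_0^\perp$, which contains $S_+$. Comparing weights of $\lambda$ gives $\mathrm{Lie}(N_9)x_0=S_+$. Orbits of unipotent groups are closed, so $N_9x_0=x_0+S_+$. In the same way $N_8x_0=x_0+E_+$. The stabilizer of $x_0$ in $N_9$ fixes $y_0$, so it lies in $N_8$. Therefore, for $\alpha\in C_c^\infty(U^*)$ and a suitable invariant measure,
\[ r\big((\alpha\circ\Gamma)\phi\big)(x_0)=\int_{N_9/N_8}\alpha(ny_0)\int_{E_+}\phi\big(n(x_0+y)\big)\,dy\,dn. \]

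Multiplication by $\alpha\circ\Gamma$ is the action of a compactly supported measure on $U$. So the left side is a controlled form in $\phi$. Given $K$, let $\alpha$ be the characteristic function of a neighborhood of $y_0$ that meets $N_9y_0$ only inside $(K\cap N_9)y_0$. On $\omega^K$, the right side is then a non-zero multiple of $\cR(\phi|_X)(x_0)$. Hence this last form is controlled. By Lemmas \ref{lem:controlled}(2) and \ref{lem:radon}, so is $\phi\mapsto\<\phi|_X,h\>$ for every $h\in\cE$.

Let $\Psi\in\cH^\perp$ be the limit of $\phi_k\in\omega^K$. The $L$-orbits in $\{Q\neq0\}$ are open, so $\Psi$ is a locally constant function there. The set $(K\cap L)y_0$ is open in $U^*$. Integrating $|\phi|^2$ along the fibers of $\Gamma$ over this set shows that restriction to $X$ is a bounded map $\hat\omega^K\to L^2(X)$. By Lemma \ref{lem:controlled}(3) and the density of $\cE$, we get $\Psi|_X=0$.

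This applies to every $t$ and to every $\Spin_9$-translate of $\Psi$. So $\Psi$ vanishes on $\{Q\neq0\}$, and $\Psi=0$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $(G,V)$ be one of the pairs \eqref{eq:four}. Let $\nu$ be as in Lemma \ref{lem:table} and $\sigma_\varphi$ as in Proposition \ref{pro:triple}, and put $\pi_\varphi=J(\sigma_\varphi)$. Then
\[ \hat\omega\cong\int_\Phi^\oplus\pi_\varphi\,d\varphi, \]
and the $\pi_\varphi$ are pairwise inequivalent. In particular:
\begin{enumerate}
\item $\hat\omega$ is multiplicity free, and its commutant is $L^\infty(\Phi)$.
\item The irreducible subrepresentations of $\hat\omega$ are exactly the $\pi_\varphi$ with $\varphi$ discrete.
\end{enumerate}
\end{thm}
\begin{proof}
By Propositions \ref{pro:heisenberg} and \ref{pro:spin11} we have $\hat\omega=\cH$. Theorem \ref{thm:leading} and Proposition \ref{pro:triple} give the decomposition. Fact \ref{fct:langlands}(1) gives the inequivalence. The atoms of the Plancherel measure on $\Phi$ are the discrete parameters, which gives (2).
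\end{proof}

\begin{rem}
We translate the theorem into parameters. The $L$-parameter of $\sigma_\varphi$ is the composition of $\varphi$ with the diagonal map $\PGL_2(\C)\to\hat M$. By the compatibility of parameters with the Langlands classification, the parameter of $\pi_\varphi$ is obtained by multiplying it by the unramified cocharacter attached to $\nu$. Only the correspondence for $\GL_2$ is involved.

Now view $2\nu$ as a cocharacter of $\hat G$. For $\SL_6$, $\Spin_{11}$ and $\Spin_{12}$, its weights in the standard projective representation of $\hat G$ are those of $\C^2\otimes\C^d$ under the second $\SL_2$, with $d=3,5,6$. For $E_7$, the centralizer of the diagonal $\PGL_2$ is $F_4$, with simple roots
\[ e_2-e_3,\qquad e_3-e_4,\qquad e_4,\qquad\tfrac12(e_1-e_2-e_3-e_4). \]
The vector $2\nu=(16,6,4,2,0,0)$ takes the value $2$ on each of them, so it comes from the principal $\SL_2$ of $F_4$. In all four cases the parameter of $\pi_\varphi$ is therefore the one attached to the Arthur parameter $\iota\circ(\varphi\times\mathrm{id})$, as stated in Theorem \ref{thm:intro1}.
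\end{rem}

\end{document}
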